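\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,bm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}

\title[Simple and clustered concentration]{Simple and clustered concentration for the magnetic nonlinear Schr\"odinger equation with constant electric potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study semiclassical standing waves of the magnetic nonlinear Schr\"odinger equation with constant electric potential. For every subcritical power, and with no condition on the magnetic potential at infinity, we construct solutions concentrating at any finite collection of stable critical sets of $\|\bm B\|_F^2$, where $\bm B$ is the magnetic field. Each nondegenerate critical point, whether a minimum, a saddle or a maximum, can carry any prescribed number of peaks. Conversely, concentration points must be critical points, provided that the peaks form no loop of four or more close neighbours. The one-peak solution at a nondegenerate critical point is unique up to a constant phase.
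\end{abstract}

\maketitle

\section{Introduction}

Standing waves of the nonlinear Schr\"odinger equation with magnetic potential $\bm A=(A_1,\dots,A_N)$ and electric potential $V$ are described by the complex-valued solutions of
\begin{equation}\label{general}
(\I\e\nabla+\bm A(x))^2u+V(x)u-|u|^{p-1}u=0\qquad\text{in }\R^N .
\end{equation}
Throughout the paper $\e>0$ is small, $N\ge2$, $p>1$ and $(N-2)p<N+2$. The magnetic field and the square of its Frobenius norm are
\[
\bm B=(\partial_iA_j-\partial_jA_i)_{N\times N},\qquad
\Gamma=\|\bm B\|_F^2=\sum_{i,j=1}^N(\partial_iA_j-\partial_jA_i)^2 .
\]

The variational study of \eqref{general} goes back to Esteban and Lions \cite{EL}. For $\bm A=0$, Floer and Weinstein \cite{FW} found solutions concentrating at a nondegenerate critical point of $V$. Several peaks may also collapse at one point. Kang and Wei \cite{KW} constructed such clusters at local maxima of $V$, and showed that positive clusters do not exist at nondegenerate minima. D'Aprile and Pistoia \cite{DP} obtained sign-changing clusters of at most six peaks at a minimum, and D'Aprile and Ruiz \cite{DR} constructed clusters at nondegenerate saddles; see also \cite{KN}. When $\bm A\ne0$, solutions still concentrate at suitable critical points of $V$; see \cite{CS,CJS} and, for recent work, \cite{DJL}. The field enters at leading order only when it is strong, as in \cite{DV}.

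If $V$ is constant, it gives no information on the position of the peaks. We consider this case:
\begin{equation}\label{main}
(\I\e\nabla+\bm A(x))^2u+u-|u|^{p-1}u=0\qquad\text{in }\R^N .
\end{equation}
For a weak constant field, Bonheure, Nys and Van Schaftingen \cite{BNV} proved that the ground state is unique up to symmetries and that the first correction to its energy is proportional to $\Gamma$. The closest work to ours is that of Wang and Zhao \cite{WZ}, who discovered that $\Gamma$ locates the peaks for a variable field. For smooth $\bm A\in W^{1,\infty}(\R^N,\R^N)$ they constructed a solution with one peak in each of $K$ disjoint regions where $\Gamma$ has a local maximum (or in each of $K$ regions where it has a local minimum). For $p>\frac32$ they did the same at $K$ distinct nondegenerate critical points. They left clustered solutions for later work.

We remove the restriction on $p$ and the global conditions on $\bm A$, allow general stable critical sets and clusters of any size, and prove a converse. Our only assumption on the potential is
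\[
\bm A\in L^2_{\rm loc}(\R^N,\R^N),\qquad \bm A\text{ is smooth in an open set }\mathcal O\subset\R^N.
\]
Solutions are weak solutions for which
$\|u\|_\e^2=\e^{-N}\int_{\R^N}\big(|(\I\e\nabla+\bm A)u|^2+|u|^2\big)$
is finite. Two solutions are \emph{geometrically distinct} if they do not differ by a constant factor $\E^{\I t}$.

Let $w\in H^1(\R^N)$ be the positive radial solution of $\Delta w-w+w^p=0$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $R=|\log\e|^2$ and $w_R(z)=\chi(|z|/R)w(z)$. The peak with centre $\zeta\in\mathcal O$ and phase $\sigma$ is
\[
\mathcal U_{\zeta,\sigma}(x)=w_R\Big(\frac{x-\zeta}{\e}\Big)\exp\Big(\I\sigma+\frac{\I}{\e}\int_{[\zeta,x]}\bm A\Big),
\]
where the line integral is taken along the segment from $\zeta$ to $x$.

We call a compact set $\Omega\subset\mathcal O$ \emph{stable} if it is an isolating neighbourhood for $\dot x=-\nabla\Gamma(x)$ with nonzero cohomological Conley index \cite{C}. Coefficients are taken in a field, fixed throughout. The main examples are the following.
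\begin{itemize}
\item[(a)] A small closed ball around a nondegenerate critical point of $\Gamma$ or, more generally, around an isolated critical point of nonzero local degree (see \cite{D}).
\item[(b)] The set $\{x\in\Omega':\Gamma(x)\ge c\}$, where $\Omega'\subset\mathcal O$ is a compact region and $c$ is a regular value with $\max_{\partial\Omega'}\Gamma<c<\max_{\Omega'}\Gamma$, and the analogous set for a minimum. These are manifolds with boundary, with index $H^*(\Omega,\partial\Omega)$ and $H^*(\Omega)$ respectively.
\end{itemize}

\begin{theorem}\label{t1}
Let $\Omega_1,\dots,\Omega_K$ be disjoint stable sets and let $k_1,\dots,k_K$ be positive integers. Whenever $k_m\ge2$, assume that $\Omega_m$ contains only one critical point $P_m$ of $\Gamma$ and that $\nabla^2\Gamma(P_m)$ is not the zero matrix, and fix an eigenvalue $\lambda_m$ of this matrix of largest modulus. Then, for all small $\e$, problem \eqref{main} has at least $K$ geometrically distinct solutions of the form
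\begin{equation}\label{form}
u_\e=\sum_{m=1}^K\sum_{j=1}^{k_m}\mathcal U_{\zeta_{m,j},\sigma_{m,j}}+\phi_\e,\qquad \|\phi_\e\|_\e\le C\e^2,
\end{equation}
with the following behaviour as $\e\to0$.
\begin{itemize}
\item[(i)] If $k_m=1$, then $\zeta_{m,1}\in\Omega_m$ and $\nabla\Gamma(\zeta_{m,1})\to0$.
\item[(ii)] If $k_m\ge2$, then $\zeta_{m,j}\to P_m$ for all $j$, and
\[
\zeta_{m,j+1}-\zeta_{m,j}=4\e|\log\e|\,(\nu_m+o(1)),\qquad 1\le j<k_m,
\]
where $\nu_m=\nu_m(\e)$ is a unit eigenvector for $\lambda_m$. Modulo $2\pi$, the phase difference
$\sigma_{m,j+1}-\sigma_{m,j}-\e^{-1}\int_{[\zeta_{m,j},\zeta_{m,j+1}]}\bm A$
tends to $0$ if $\lambda_m<0$ and to $\pi$ if $\lambda_m>0$.
\end{itemize}
\end{theorem}

To state the converse, we say that solutions $u_\e$, defined along a sequence $\e\to0$, form an \emph{$n$-peak family} with concentration points $x_1,\dots,x_n\in\mathcal O$ if
\[
\Big\|u_\e-\sum_{j=1}^n\mathcal U_{\zeta_j,\sigma_j}\Big\|_\e\to0,\qquad \zeta_j\to x_j,\qquad \frac{|\zeta_i-\zeta_j|}{\e}\to\infty\quad(i\ne j)
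\]
for some $\zeta_j,\sigma_j$ depending on $\e$. The $x_j$ need not be distinct. The family is \emph{loop-free} if, for small $\e$, the graph joining $i$ and $j$ whenever $0<|\zeta_i-\zeta_j|<3\e|\log\e|$ has no cycle of length four or more. This is automatic if no point occurs more than three times among the $x_j$. It also holds for all the solutions in Theorem \ref{t1}.

\begin{theorem}\label{t2}
Every concentration point of a loop-free $n$-peak family is a critical point of $\Gamma$.
\end{theorem}

\begin{theorem}\label{t3}
Let $P\in\mathcal O$ be a nondegenerate critical point of $\Gamma$. If $u_\e$ and $\tilde u_\e$ are one-peak families with concentration point $P$, then for small $\e$ we have $\tilde u_\e=\E^{\I t_\e}u_\e$ with $t_\e\in\R$.
\end{theorem}

Theorems \ref{t1} and \ref{t2} give at once the following characterization.

\begin{corollary}
Suppose that all critical points of $\Gamma$ in $\mathcal O$ are nondegenerate. Then $x_1,\dots,x_n\in\mathcal O$, with arbitrary repetitions, are the concentration points of a loop-free $n$-peak family if and only if $\nabla\Gamma(x_j)=0$ for all $j$.
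\end{corollary}

\begin{remark}
By (a) and (b), the case $k_1=\dots=k_K=1$ of Theorem \ref{t1} covers the settings of both theorems of \cite{WZ}, now for every subcritical $p$ and for any mixture of types of critical sets. Expanding the phase of $\mathcal U_{\zeta,\sigma}$ to second order in $x-\zeta$ produces the corrector $\e\Psi_m$ of \cite{WZ}, so \eqref{form} agrees with their expansion. By Theorem \ref{t3}, the number of solutions is optimal when $K=k_1=1$.
\end{remark}

\begin{remark}
We do not know whether the condition $\nabla^2\Gamma(P_m)\ne0$ for clusters, or the loop-free condition in Theorem \ref{t2}, can be dropped. The obstacle is that loops of peaks can be in equilibrium at leading order with no external force. The simplest example is a square with phases $1,\I,-1,-\I$.
\end{remark}

As in \cite{FW,CS,WZ}, we use a Lyapunov--Schmidt reduction. Writing each peak in the classical Poincar\'e gauge makes the argument local in $\bm A$. There are two further points. First, we compute the gradient of the reduced energy with an error that is quadratic in the correction, for every $p>1$. For separated peaks this error is $O(\e^4)$, whereas the error in \cite{WZ} is $O(\e^{2p})$ when $p<2$. Second, the forces inside a chain of peaks have size $\e^4|\log\e|$, so they just dominate this error. In a suitable metric the reduced gradient flow then converges to an explicit flow, whose Conley index can be computed.

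Section \ref{s2} introduces the ansatz, and Section \ref{s3} solves the projected problem. Section \ref{s4} contains the expansion of the reduced gradient. The theorems are proved in Section \ref{s5}.

\medskip
\noindent\textbf{Notations.}\\
1. $\beta=\min\{p-1,1\}$, $\kappa=\frac12+\frac\beta8$, $f(u)=|u|^{p-1}u$ and $\T=\R/2\pi\mathbb Z$.\\
2. $\langle u,v\rangle=\operatorname{Re}(u\bar v)$, and likewise for vectors. Derivatives and spans are taken over $\R$.\\
3. Constants $C$ do not depend on $\e$ or on the positions and phases of the peaks.\\
4. $O(\e^\infty)$ means $O(\e^k)$ for every $k$. Thus $\E^{-cR}=O(\e^\infty)$ for each $c>0$.

\section{Ansatz}\label{s2}

Put $y=x/\e$ and $D=\nabla-\I\bm A(\e y)$. Let $H=\{u\in L^2:Du\in L^2\}$, with scalar product $(u,v)=\int\langle Du,Dv\rangle+\langle u,v\rangle$. Its norm $\|\cdot\|$ is $\|\cdot\|_\e$ in the new variable. Solutions of \eqref{main} correspond to critical points of
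\[
E(u)=\frac12\|u\|^2-\frac1{p+1}\int_{\R^N}|u|^{p+1}.
\]
By the diamagnetic inequality $|\nabla|u||\le|Du|$ \cite[Theorem 7.21]{LL}, the embedding $H\subset L^{p+1}$ is uniform in $\e$. Hence $E\in C^2(H)$ and, on bounded sets,
\begin{equation}\label{holder}
\|E''(u)-E''(v)\|\le C\|u-v\|^\beta .
\end{equation}

We use the following classical facts \cite{GNN,K,W}. The function $w$ is radially decreasing, and
\begin{equation}\label{decay}
r^{\frac{N-1}2}\E^rw(r)\to c>0,\qquad w'(r)/w(r)\to-1\qquad\text{as }r\to\infty .
\end{equation}
By the equation, $|\nabla^kw|\le C_kw$ for all $k$. The kernel of $-\Delta+1-f'(w)$ in $H^1(\R^N,\mathbb C)$ is spanned by $Y_0=\I w$ and $Y_l=-\partial_lw$, $1\le l\le N$.

Fix an open set $\mathcal O'\Subset\mathcal O$. For $\e\xi$ near $\mathcal O'$ and $z=y-\xi$ with $|z|\le8R$, define
\[
\varphi(\xi,y)=\int_0^1\bm A(\e\xi+t\e z)\cdot z\,\dd t,\qquad
b(\xi,y)=\e\int_0^1t\,\bm B(\e\xi+t\e z)z\,\dd t .
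\]
Then $\varphi(y,\xi)=-\varphi(\xi,y)$. Differentiating under the integral sign and integrating by parts in $t$, we get
\begin{equation}\label{gauge}
\nabla_y\varphi(\xi,y)=\bm A(\e y)+b(\xi,y),\qquad
\nabla_\xi\varphi(\xi,y)=-\bm A(\e\xi)-b(y,\xi).
\end{equation}
Clearly $|b|\le C\e|z|$. Since $\bm B$ is skew-symmetric,
\begin{equation}\label{b}
b\cdot z=0,\qquad \operatorname{div}_yb=\e^2\sum_{i,j}\int_0^1t^2\,\partial_iB_{ij}(\e\xi+t\e z)z_j\,\dd t .
\end{equation}

Fix the number $n$ of peaks. For $q=(\xi,\sigma)\in(\e^{-1}\mathcal O')^n\times\T^n$ put
\[
d_{ij}=|\xi_i-\xi_j|,\qquad d=\min_{i\ne j}d_{ij},\qquad \delta=\e^2+\E^{-\kappa d},
\]
with $d=\infty$ if $n=1$. We work in the open set $\mathcal Q=\{q:d>d_0\}$, where $d_0$ is large and $\e$ is small. In Sections \ref{s2}--\ref{s4}, $o(1)$ tends to zero uniformly as $\e\to0$ and $d\to\infty$. The approximate solution is
\[
W=W_q=\sum_{j=1}^nU_j,\qquad U_j(y)=\E^{\I\Theta_j(y)}w_R(y-\xi_j),\qquad \Theta_j(y)=\sigma_j+\varphi(\xi_j,y).
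\]
Thus $U_j(y)=\mathcal U_{\e\xi_j,\sigma_j}(\e y)$. The map $q\mapsto W_q\in H$ is smooth, and its derivatives of each order are uniformly bounded. We differentiate in $q$ along the vector fields
\[
\partial_{j0}=\partial_{\sigma_j},\qquad \partial_{jl}=\partial_{\xi_{j,l}}+A_l(\e\xi_j)\partial_{\sigma_j}\quad(1\le l\le N),
\]
and write $\nabla_j=(\partial_{j1},\dots,\partial_{jN})$. By \eqref{gauge}, the functions $Z_{j\alpha}=\partial_{j\alpha}U_j$ are
\begin{equation}\label{Z}
Z_{j0}=\I U_j,\qquad Z_{jl}=-\E^{\I\Theta_j}\partial_lw_R(y-\xi_j)-\I b_l(y,\xi_j)U_j .
\end{equation}
Writing $w_j=w(\cdot-\xi_j)$, we have
\begin{equation}\label{gram}
|Z_{j\alpha}|\le Cw_j,\qquad (Z_{j\alpha},Z_{i\alpha'})=\delta_{ij}\delta_{\alpha\alpha'}\|Y_\alpha\|_{H^1}^2+o(1).
\end{equation}
Finally, let $\hat w_j=\sum_{i\ne j}w_i$, and let $V_j$ be the set of points for which $\xi_j$ is a nearest centre. On $V_j$ we have $w_i\le w_j$ for all $i$.

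\begin{lemma}\label{overlap}
For each $j$, $\int_{V_j}\big(w_j^{p-1}\hat w_j^2+w_j\hat w_j^p\big)\le C\E^{-2\kappa d}$.
\end{lemma}

\begin{proof}
Let $r=|y-\xi_j|$. Then $w_j\le C\E^{-r}$ and $\hat w_j\le C\E^{-(d-r)}$. Since $2\kappa\le\min\{2,p\}$ and $\hat w_j\le nw_j$ on $V_j$, the integrand is at most
\[
Cw_j^{p+1-2\kappa}\hat w_j^{2\kappa}\le C\E^{-2\kappa d}\E^{-(p+1-4\kappa)r}.
\]
This suffices, because $p+1-4\kappa=p-1-\beta/2>0$.
\end{proof}

\begin{proposition}\label{error}
Let $S_j=-D^2U_j+U_j-f(U_j)$ and $a_1=\frac18\int_{\R^N}z_1^2w^2$. Then
\begin{gather}
|S_j|+|\partial_{j\alpha}S_j|\le C\e^2\E^{-\frac34|y-\xi_j|},\qquad \|E'(W)\|\le C\delta,\label{Sest}\\
E(U_j)=c_\e+a_1\e^2\Gamma(\e\xi_j)+\e^3r_\e(\e\xi_j),\label{single}
\end{gather}
where $c_\e$ is a constant and $r_\e$ is bounded in $C^2(\mathcal O')$.
\end{proposition}

\begin{proof}
By \eqref{gauge}, $D(\E^{\I\Theta_j}g)=\E^{\I\Theta_j}(\nabla+\I b)g$ with $b=b(\xi_j,\cdot)$. As $w_R$ is radial, $b\cdot\nabla w_R=0$. Therefore
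\begin{equation}\label{S}
S_j=\E^{\I\Theta_j}\Big[(|b|^2-\I\operatorname{div}b)w_R+(-\Delta w_R+w_R-w_R^p)\Big].
\end{equation}
The last parenthesis vanishes for $|y-\xi_j|\le R$, and it is bounded, with its gradient, by $Cw_j$. Together with \eqref{b}, this gives the first estimate. Next, $E'(W)$ is represented by $\sum_iS_i+\sum_if(U_i)-f(W)$, and
\[
\Big|f(W)-\sum_if(U_i)\Big|\le Cw_j^{p-1}\hat w_j\quad\text{on }V_j .
\]
By Lemma \ref{overlap}, the $L^2$ norm of the left side is at most $C\E^{-\kappa d}$. This proves \eqref{Sest}.

For \eqref{single}, note that $E(U_j)=c_\e+\frac12\int|b|^2w_R^2$. With $x=\e\xi_j$ and $z=y-\xi_j$ we have $b=\frac\e2\bm B(x)z+O(\e^2|z|^2)$, and this expansion may be differentiated in $x$ at fixed $z$. It remains to use $\int|\bm B(x)z|^2w^2\,\dd z=8a_1\Gamma(x)$.
\end{proof}

The coefficient $a_1\Gamma$ is the one computed in \cite{BNV,WZ}.

\section{The linear problem and the nonlinear problem}\label{s3}

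Let $H_q$ be the orthogonal complement in $H$ of all the $Z_{j\alpha}$, and let $L_q$ be the self-adjoint operator on $H_q$ defined by the form $E''(W_q)$.

\begin{proposition}\label{linear}
For $\e$ small and $d_0$ large, $L_q$ is invertible and $\|L_q^{-1}\|\le C$ for all $q\in\mathcal Q$.
\end{proposition}

\begin{proof}
Otherwise, by self-adjointness, there are sequences $\e\to0$, $d\to\infty$ and $\phi\in H_q$ with $\|\phi\|=1$ and $L_q\phi\to0$. The functional $E''(W)[Z_{j\alpha},\cdot]$ is represented by
$\partial_{j\alpha}S_j+(f'(U_j)-f'(W))Z_{j\alpha}$,
which tends to zero in $L^2$. By \eqref{gram}, it follows that $E''(W)[\phi,\cdot]\to0$ in the dual of the whole space $H$.

Fix $j$. Since $b\to0$ locally uniformly, a subsequence of $(\E^{-\I\Theta_j}\phi)(\xi_j+\cdot)$ converges weakly in $H^1_{\rm loc}$ to some $\phi_j\in H^1(\R^N,\mathbb C)$. Testing with $\E^{\I\Theta_j}\psi(\cdot-\xi_j)$, $\psi\in C_c^\infty$, gives $-\Delta\phi_j+\phi_j=f'(w)\phi_j$. By exponential decay the orthogonality conditions pass to the limit, so $\phi_j$ is orthogonal to every $Y_\alpha$. Hence $\phi_j=0$. Local compactness and the decay of $w$ now give $\int|W|^{p-1}|\phi|^2\to0$. Thus $E''(W)[\phi,\phi]\to1$, a contradiction.
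\end{proof}

\begin{proposition}\label{nonlinear}
There is $\rho_0>0$ such that, for $\e$ small, $d_0$ large and $q\in\mathcal Q$, there are unique $\phi_q\in H_q$ with $\|\phi_q\|\le\rho_0$ and $c_{j\alpha}\in\R$ for which $u_q=W_q+\phi_q$ satisfies
\begin{equation}\label{proj}
E'(u_q)=\sum_{j,\alpha}c_{j\alpha}(Z_{j\alpha},\cdot).
\end{equation}
They are $C^1$ functions of $q$, and $\|\phi_q\|+\sum|c_{j\alpha}|\le C\delta$.
\end{proposition}

\begin{proof}
Let $\Pi_q$ be the orthogonal projection onto $H_q$. Equation \eqref{proj} says that $\phi_q$ is a fixed point of $\phi\mapsto\phi-L_q^{-1}\Pi_q\nabla E(W_q+\phi)$. By \eqref{holder}, this map has Lipschitz constant at most $C\rho_0^\beta\le\frac12$ on the ball of radius $\rho_0$. By \eqref{Sest}, its value at $0$ is $O(\delta)$. The contraction principle gives $\phi_q$ and its bound, and \eqref{gram} gives the bound for $c_{j\alpha}$. The regularity in $q$ follows from the implicit function theorem, applied to \eqref{proj} together with the equations $(Z_{j\alpha},\phi)=0$.
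\end{proof}

We shall also need to recover $q$ from a function close to the ansatz.

\begin{lemma}\label{modulation}
There are $\rho,\rho'>0$ with the following property. If the ball $|q-q^0|\le\rho$ lies in $\mathcal Q$ and $\|u-W_{q^0}\|\le\rho'$, then exactly one $q$ in this ball satisfies $u-W_q\in H_q$. Moreover, $|q-q^0|+\|u-W_q\|\le C\|u-W_{q^0}\|$.
\end{lemma}

\begin{proof}
Consider the map $q\mapsto\big((u-W_q,Z_{j\alpha})\big)_{j,\alpha}$. Its value at $q^0$ is $O(\|u-W_{q^0}\|)$, and its second derivatives are uniformly bounded. In the frame $\partial_{j\alpha}$, its differential at $q^0$ is minus the Gram matrix \eqref{gram}, up to $O(\rho')$. This frame is uniformly equivalent to the coordinate frame, since $\bm A$ is bounded on $\mathcal O'$. So the inverse function theorem applies with uniform constants.
\end{proof}

\section{Variational reduction}\label{s4}

Define $F(q)=E(u_q)$. By the uniqueness in Proposition \ref{nonlinear}, adding the same constant $t$ to all the $\sigma_j$ multiplies $u_q$ by $\E^{\I t}$ and leaves $F$ unchanged.

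\begin{proposition}\label{reduction}
The function $F$ is of class $C^2$, and
\begin{equation}\label{dF0}
\partial_{j\alpha}F=E'(u_q)[Z_{j\alpha}]+O(\delta^2).
\end{equation}
A point $q$ is critical for $F$ if and only if $E'(u_q)=0$.
\end{proposition}

\begin{proof}
Differentiating the identities $(Z_{i\alpha'},\phi_q)=0$ and using \eqref{proj}, we obtain
\[
\partial_{j\alpha}F=E'(u_q)[Z_{j\alpha}+\partial_{j\alpha}\phi_q]
=E'(u_q)[Z_{j\alpha}]-\sum_{\alpha'}c_{j\alpha'}(\partial_{j\alpha}Z_{j\alpha'},\phi_q).
\]
The right side is $C^1$ in $q$, and the last sum is $O(\delta^2)$. The same formula shows that the vector $(\partial_{j\alpha}F)$ is the image of $(c_{j\alpha})$ under a matrix that differs from the Gram matrix by $O(\delta)$. This matrix is invertible.
\end{proof}

For $i\ne j$ let $e_{ij}=(\xi_i-\xi_j)/d_{ij}$. The gauge invariant phase difference of two peaks is
\[
\theta_{ij}=\sigma_i-\sigma_j+\varphi(\xi_i,\xi_j)=-\theta_{ji}\qquad\text{if }d_{ij}\le4R .
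\]
We set $\theta_{ij}=0$ if $d_{ij}>4R$. The next proposition is the main estimate of the paper.

\begin{proposition}\label{gradient}
Let $a_2=\int_{\R^N}w^p(z)\E^{-z_1}\dd z$. Then
\begin{align}
\partial_{\sigma_j}F&=-a_2\sum_{i\ne j}w(d_{ij})\sin\theta_{ij}+O(\e^4)+o(w(d)),\label{Fsigma}\\
\nabla_jF&=a_1\e^3\nabla\Gamma(\e\xi_j)-a_2\sum_{i\ne j}w(d_{ij})\cos\theta_{ij}\,e_{ij}+O(\e^4)+o(w(d)).\label{Fxi}
\end{align}
\end{proposition}

\begin{proof}
Since $2\kappa>1$, we have $\delta^2=O(\e^4)+o(w(d))$, so errors $O(\delta^2)$ are admissible. Write $u=u_q$, $\phi=\phi_q$, $Z=Z_{j\alpha}$ and
\[
v=u-U_j=\sum_{i\ne j}U_i+\phi,\qquad M=f(u)-f(U_j)-f'(U_j)v .
\]
As $E''(U_j)[Z,\cdot]$ is represented by $\partial_{j\alpha}S_j$, we have the identity
\begin{equation}\label{split}
E'(u)[Z]=\partial_{j\alpha}E(U_j)+\int\langle\partial_{j\alpha}S_j,v\rangle-\int\langle M,Z\rangle .
\end{equation}
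By \eqref{single}, the first term is zero for $\alpha=0$ and is $a_1\e^3\partial_l\Gamma(\e\xi_j)+O(\e^4)$ for $\alpha=l\ge1$. By \eqref{Sest} and $\kappa<\frac34$, the second term is bounded by $C\e^2(\E^{-\kappa d}+\|\phi\|)\le C\delta^2$.

\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{claim}
\int\langle M,Z\rangle=\sum_{i\ne j}\int\langle f(U_i),Z\rangle+O(\delta^2).
\end{equation}
Recall that $|Z|\le Cw_j$. By H\"older's inequality, the region $|y-\xi_j|>R$ contributes $O(\e^\infty)$ to each integral. Put
\[
\mathcal E_i=w_i^{p-1}\hat w_i^2+w_i\hat w_i^p+|\phi|^2+|\phi|^{p+1}.
\]
Lemma \ref{overlap} and Proposition \ref{nonlinear} give $\int_{V_i}\mathcal E_i\le C\delta^2$. On $V_i$ we have $w_j|f(U_l)|\le w_i\hat w_i^p$ for every $l\ne i$. It is therefore enough to prove that, for $|y-\xi_j|\le R$,
\begin{equation}\label{pointwise}
w_j|M|\le C\mathcal E_j\ \text{ on }V_j,\qquad w_j|M-f(U_i)|\le C\mathcal E_i\ \text{ on }V_i,\quad i\ne j .
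\end{equation}

In this ball $|U_j|=w_j$. If $|v|\le w_j/2$, the segment from $U_j$ to $u$ stays away from the origin, and Taylor's formula gives $|M|\le Cw_j^{p-2}|v|^2$. If $|v|>w_j/2$, then $|M|\le C|v|^p$. In both cases
\[
w_j|M|\le C\big(w_j^{p-1}|v|^2+|v|^{p+1}\big).
\]
Since $|v|\le\hat w_j+|\phi|$, and $\hat w_j\le nw_j$ on $V_j$, the first inequality in \eqref{pointwise} follows.

Now let $y\in V_i$ with $i\ne j$, so that $w_j\le\hat w_i\le nw_i$. If $|\phi|>w_i$, then $w_j|M-f(U_i)|\le C|\phi|^{p+1}$. If $|\phi|\le w_i$, then
\[
|f(u)-f(U_i)|\le Cw_i^{p-1}(\hat w_i+|\phi|),\qquad |f(U_j)|+|f'(U_j)v|\le Cw_j^{p-1}w_i ,
\]
and hence
$w_j|M-f(U_i)|\le Cw_i^{p-1}\hat w_i(\hat w_i+|\phi|)+Cw_i\hat w_i^p\le C\mathcal E_i$.
This proves \eqref{pointwise} and \eqref{claim}.

\smallskip
\emph{Step 2.} We evaluate the integrals in \eqref{claim}. If $d_{ij}>4R$, the integral vanishes and $w(d_{ij})=O(\e^\infty)$. Let $d_{ij}\le4R$. The function $\Theta_i-\Theta_j$ equals $\theta_{ij}$ at $\xi_j$, and its gradient is $O(\e R)$ by \eqref{gauge}. Thus $\Theta_i-\Theta_j=\theta_{ij}+O(\e R^2)$ on the support of the integrand.

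For a unit vector $e$, \eqref{decay} shows that, as $r\to\infty$,
\[
\frac{w(z+re)}{w(r)}\to\E^{-z\cdot e},\qquad \frac{\nabla w(z+re)}{w(r)}\to-\E^{-z\cdot e}e .
\]
Both quotients are bounded by $C(1+|z|)^{(N-1)/2}\E^{|z|}$. Since $p>1$, dominated convergence yields
\[
\int w_i^pw_j=(a_2+o(1))w(d_{ij}),\qquad \int w_i^p\nabla w_j=-(a_2e_{ij}+o(1))w(d_{ij}).
\]
Removing the cut-offs costs $O(\e^\infty)$. Using \eqref{Z} and $|b|\le C\e R$, we conclude that
\begin{align*}
\int\langle f(U_i),Z_{j0}\rangle&=a_2w(d_{ij})\big(\sin\theta_{ij}+o(1)\big)+O(\e^\infty),\\
\int\langle f(U_i),Z_{jl}\rangle&=a_2w(d_{ij})\big((e_{ij})_l\cos\theta_{ij}+o(1)\big)+O(\e^\infty).
\end{align*}
Combining this with \eqref{dF0}, \eqref{split} and \eqref{claim} proves the proposition.
\end{proof}

\section{Proof of the main theorems}\label{s5}

A compact set $\mathcal N$ is an isolating neighbourhood for a flow if the union $S$ of the complete orbits contained in $\mathcal N$ lies in its interior. We use the following properties of the Conley index in Alexander--Spanier cohomology.
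\begin{itemize}
\item[(C1)] The index of a product flow is the tensor product of the indices. The index is constant along a homotopy of flows for which $\mathcal N$ remains isolating \cite{C}.
\item[(C2)] Cohomology classes of the phase space act on the index by cup product. This action is preserved along such homotopies, and a class that vanishes on $S$ acts trivially \cite{F}.
\item[(C3)] If $S$ has a Morse decomposition into $\nu$ finite sets, then every product of $\nu$ classes of positive degree vanishes in $H^*(S)$ \cite{CZ}.
\end{itemize}

\begin{lemma}\label{conley}
Let $X$ be a smooth vector field on a manifold $\mathcal M$, with an isolating neighbourhood $\mathcal N$ of nonzero index. Let $F_\e$ be $C^2$ functions defined near $\mathcal N\times\T^r$. Suppose that, for some Riemannian metrics $g_\e$, the fields $-\operatorname{grad}_{g_\e}F_\e$ converge uniformly on $\mathcal N\times\T^r$ to $(X,0)$. Then, for small $\e$, either $F_\e$ has infinitely many critical points in $\mathcal N\times\T^r$, or it has critical points there on at least $r+1$ different levels.
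\end{lemma}

\begin{proof}
The set $\mathcal N\times\T^r$ is isolating for $(X,0)$. By compactness it is also isolating for all uniformly close fields, and so along the linear homotopy to $-\operatorname{grad}_{g_\e}F_\e$. Its index for $(X,0)$ is the tensor product of the index of $\mathcal N$ with $H^*(\T^r)$. The product of the $r$ generators of $H^1(\T^r)$ acts nontrivially on it. By (C1) and (C2), the invariant set $S$ of $-\operatorname{grad}_{g_\e}F_\e$ is nonempty and this product is nonzero in $H^*(S)$. If there are finitely many critical points, grouping them by level gives a Morse decomposition of $S$. By (C3), there are at least $r+1$ levels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $n=\sum k_m$ and $\mathcal O'\supset\bigcup\Omega_m$. Define $L$ and $\mu$ by
\[
\mu=a_2w(L)=a_1\e^4L .
\]
By \eqref{decay}, $L=(4+o(1))|\log\e|$. Hence $\e^4=o(\mu)$. Moreover, $a_2w(L+s)=\mu(\E^{-s}+o(1))$ for bounded $s$.

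\smallskip
\emph{Step 1. Coordinates.} Consider the $m$-th group of peaks. We drop the index $m$ and label its peaks $1,\dots,k$. Introduce $x\in\R^N$, $\tau\in\T$ and $(\omega_j,s_j,\vartheta_j)\in\mathbb S^{N-1}\times\R\times\T$, $1\le j<k$, by
\[
x=\frac\e k\sum_{j=1}^k\xi_j,\qquad \tau=\sigma_1,\qquad t_j:=\xi_{j+1}-\xi_j=(L+s_j)\omega_j,\qquad \vartheta_j=\theta_{j+1,j}.
\]
These are smooth coordinates for the positions and phases of the group. If $k=1$, only $x$ and $\tau$ occur, and we put $\mathcal N_m=\Omega_m$.

Let $k\ge2$. For $1\le j,l<k$ set
\[
G_{jl}=\tfrac1k\min\{j,l\}\,(k-\max\{j,l\})>0,\qquad G_j=\sum_lG_{jl},
\]
\[
T_j(x,\omega)=\sum_lG_{jl}\,\omega_j\cdot\nabla^2\Gamma(x)\omega_l,\qquad Q(x,\omega)=\frac12\sum_jT_j(x,\omega).
\]
We have $\lambda\,\omega_j\cdot\nabla^2\Gamma(P)\omega_l\le\lambda^2$. Equality for $j=l$ means that $\omega_j$ is an eigenvector for $\lambda$, and equality for $j\ne l$ then means that $\omega_j=\omega_l$. Therefore $\lambda Q(P,\cdot)$ attains its maximum exactly on
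\[
\Sigma=\{(\nu,\dots,\nu):|\nu|=1,\ \nabla^2\Gamma(P)\nu=\lambda\nu\},
\]
and $T_j=\lambda G_j$ on $\{P\}\times\Sigma$. A polynomial has finitely many critical values on a product of spheres. So we can fix a small $\eta>0$ such that
\[
\mathcal S=\{\omega:\lambda Q(P,\omega)\ge\max\lambda Q(P,\cdot)-\eta\}
\]
contains no critical point of $Q(P,\cdot)$ outside $\Sigma$, and $\omega_j\cdot\omega_l\ge\frac12$ on $\mathcal S$ for all $j,l$.

The planar field $-(\lambda G_j+\E^{-s}\cos\vartheta,\ \E^{-s}\sin\vartheta)$ has a hyperbolic saddle at the point given by
\begin{equation}\label{saddle}
s_j^*=-\log(|\lambda|G_j),\qquad \cos\vartheta^*=-\operatorname{sign}\lambda .
\end{equation}
Let $\mathcal D_j$ be a small closed disc centred at this point and containing no other complete orbit. Put $\mathcal N_m=\Omega_m\times\mathcal S\times\prod_j\mathcal D_j$, and finally $\mathcal N=\prod_m\mathcal N_m$. We consider $F$ on $\mathcal N\times\T^K$, where the last factor carries $\tau_1,\dots,\tau_K$.

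\smallskip
\emph{Step 2. The limit of the gradient.} On $\mathcal N\times\T^K$, consecutive peaks of a group are at distance $L+O(1)$. Any other two peaks are at distance at least $(\sqrt3+o(1))L$. Thus, up to $o(\mu)$, the error terms in Proposition \ref{gradient} may be dropped and only consecutive peaks interact.

We compute the differential of $F$ in the variables of one group. With $\varpi_j=\dd\sigma_j-\bm A(\e\xi_j)\cdot\dd\xi_j$, it is
\[
\dd F=\sum_j(\partial_{\sigma_j}F)\,\varpi_j+\sum_j\nabla_jF\cdot\dd\xi_j .
\]
By \eqref{gauge}, $\varpi_{j+1}-\varpi_j=\dd\vartheta_j+O(\e L)|\dd\xi|$. Also $\varpi_1=\dd\tau+O(|\dd\xi|)$, $\omega_j\cdot\dd t_j=\dd s_j$ and
\[
|\dd\xi|\le C\big(\e^{-1}|\dd x|+L|\dd\omega|+|\dd s|\big).
\]
Therefore \eqref{Fsigma} and \eqref{Fxi} give
\begin{equation}\label{dF1}
\dd F=a_1\e^3\sum_{j=1}^k\nabla\Gamma(\e\xi_j)\cdot\dd\xi_j
+\mu\sum_{j=1}^{k-1}\E^{-s_j}\big(\cos\vartheta_j\,\dd s_j+\sin\vartheta_j\,\dd\vartheta_j\big)+\mathcal R .
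\end{equation}
Here and below $\mathcal R$ denotes a form bounded by
\[
o(\mu)\big(\e^{-1}|\dd x|+L|\dd\omega|+|\dd s|+|\dd\vartheta|+|\dd\tau|\big).
\]

Write $\xi_j=x/\e+z_j$, so that $\sum_jz_j=0$ and $|z_j|\le CL$. Then
\[
\nabla\Gamma(\e\xi_j)=\nabla\Gamma(x)+\e\nabla^2\Gamma(x)z_j+O(\e^2L^2).
\]
Moreover,
\[
\sum_j\dd z_j\cdot\nabla^2\Gamma(x)z_j
=\frac1k\sum_{i<j}\dd(z_j-z_i)\cdot\nabla^2\Gamma(x)(z_j-z_i)
=\sum_{j,l}G_{jl}\,\dd t_j\cdot\nabla^2\Gamma(x)t_l ,
\]
because $z_j-z_i=t_i+\dots+t_{j-1}$. We insert $t_l=L\omega_l+O(1)$ and $\dd t_j=\omega_j\dd s_j+(L+s_j)\dd\omega_j$. Since $\e^4+\e^5L^2=o(\mu)$, formula \eqref{dF1} becomes
\[
\dd F=a_1k\e^2\nabla\Gamma(x)\cdot\dd x+\mu L\,\dd_\omega Q
+\mu\sum_j\Big[(T_j+\E^{-s_j}\cos\vartheta_j)\dd s_j+\E^{-s_j}\sin\vartheta_j\,\dd\vartheta_j\Big]+\mathcal R .
\]
Let $g_\e$ be the sum over the groups of the metrics
\[
a_1k\e^2|\dd x|^2+\mu L|\dd\omega|^2+\mu\big(|\dd s|^2+|\dd\vartheta|^2+\dd\tau^2\big).
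\]
As $\mu/\e=o(\e^2)$, the field $-\operatorname{grad}_{g_\e}F$ converges uniformly on $\mathcal N\times\T^K$ to $(X,0)$, where $X$ is given in each group by
\begin{equation}\label{flow}
\begin{aligned}
\dot x&=-\nabla\Gamma(x),&\qquad \dot\omega&=-\nabla_\omega Q(x,\omega),\\
\dot s_j&=-T_j(x,\omega)-\E^{-s_j}\cos\vartheta_j,& \dot\vartheta_j&=-\E^{-s_j}\sin\vartheta_j .
\end{aligned}
\end{equation}
Here $\nabla_\omega$ is the gradient on $(\mathbb S^{N-1})^{k-1}$. For $k=1$ only the first equation is present.

\smallskip
\emph{Step 3. The index.} If $k=1$, the index of $\mathcal N_m$ is nonzero by assumption. Let $k\ge2$. For $0\le t\le1$, replace $Q$ in \eqref{flow} by $(1-t)Q(x,\omega)+tQ(P,\omega)$ and $T_j$ by $(1-t)T_j+t\lambda G_j$. Consider a complete orbit of this system in $\mathcal N_m$. Its $x$-component is a gradient orbit in $\Omega_m$, where $P$ is the only critical point, so $x\equiv P$. Then $\omega$ is a gradient orbit of $Q(P,\cdot)$ in $\mathcal S$, where there is only one critical level, so $\omega$ is a constant in $\Sigma$. Then $T_j=\lambda G_j$, and $(s_j,\vartheta_j)$ must be the saddle \eqref{saddle}.

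Thus $\mathcal N_m$ is isolating for every $t$. For $t=1$ the flow is a product. The factor $\Omega_m$ has nonzero index by assumption. The compact manifold $\mathcal S$ has index $H^*(\mathcal S,\partial\mathcal S)$ or $H^*(\mathcal S)$, according to the sign of $\lambda$; both are nonzero, since $\mathcal S$ is orientable. Each saddle has nonzero index. By (C1), the index of $\mathcal N$ is nonzero.

\smallskip
\emph{Step 4. Conclusion.} Since $F$ is invariant under a common shift of $\tau_1,\dots,\tau_K$, critical points of its restriction to $\{\tau_1=0\}$ are critical points of $F$. We apply Lemma \ref{conley} to this restriction, with $r=K-1$. By Proposition \ref{reduction}, each critical point $q$ gives a solution $u_q$. Since $d\ge(4+o(1))|\log\e|$ and $\kappa>\frac12$, we have $\|\phi_q\|\le C\delta\le C\e^2$. By uniform convergence, the critical points approach the zeros of $X$ in $\mathcal N$. With the description of these zeros in Step 3, this gives (i) and (ii).

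Solutions with different energies are geometrically distinct, so we are done if there are $K$ critical levels. Otherwise there are infinitely many critical points with $\tau_1=0$. Suppose that two of them satisfy $u_{q'}=\E^{\I t}u_q$, and let $q^t$ be obtained from $q$ by adding $t$ to all phases. Then $\|W_{q'}-W_{q^t}\|=O(\e^2)$. Comparing first moduli and then phases, we see that $|q'-q^t|=o(1)$ after a permutation of the peaks. Lemma \ref{modulation} then gives equality. The permutation and the condition $\tau_1=0$ determine $t$. Hence at most $n!$ of our critical points give the same solution up to a phase, and there are infinitely many geometrically distinct solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Choose $\mathcal O'$ containing $x_1,\dots,x_n$. By Lemma \ref{modulation} and the uniqueness in Proposition \ref{nonlinear}, the rescaled solution equals $u_q$ for some $q$ with $|\xi_j-\zeta_j/\e|\to0$. By Proposition \ref{reduction}, $q$ is a critical point of $F$. We claim that
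\begin{equation}\label{weak}
w(d)=O(\e^3).
\end{equation}

Suppose not. Along a subsequence $\e^3=o(w(d))$, and the limits
\[
\gamma_{ij}=\lim\frac{w(d_{ij})}{w(d)}\E^{\I\theta_{ij}}=\overline{\gamma_{ji}},\qquad e_{ij}^*=\lim e_{ij}
\]
exist. Dividing \eqref{Fsigma} and \eqref{Fxi} by $w(d)$, we find that
\begin{equation}\label{balance}
\sum_{i\ne j}\operatorname{Im}\gamma_{ij}=0,\qquad \sum_{i\ne j}(\operatorname{Re}\gamma_{ij})\,e_{ij}^*=0\qquad\text{for every }j .
\end{equation}
Let $\mathcal G$ be the graph formed by the pairs with $\gamma_{ij}\ne0$. It has at least one edge. By \eqref{decay}, its edges satisfy $d_{ij}=d+O(1)$ and $d_{ij}<3|\log\e|-1$. Since the family is loop-free, $\mathcal G$ has no cycle of length four or more. By \eqref{balance}, it has no vertex of degree one.

Take a longest path in $\mathcal G$ and label its vertices $1,2,3,\dots$ in order. All neighbours of $1$ lie on the path, so they are exactly $2$ and $3$. Then $2,1,3,\dots$ is also a longest path, and the neighbours of $2$ are exactly $1$ and $3$. The triangle $\xi_1\xi_2\xi_3$ is asymptotically equilateral, so at each vertex the two limiting edge directions are independent. The second equation in \eqref{balance}, for $j=1,2$, now shows that the nonzero numbers $\gamma_{12},\gamma_{23},\gamma_{31}$ are purely imaginary. So is their product. On the other hand, Stokes' formula gives
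\[
\theta_{12}+\theta_{23}+\theta_{31}=\varphi(\xi_1,\xi_2)+\varphi(\xi_2,\xi_3)+\varphi(\xi_3,\xi_1)=O(\e|\log\e|^2),
\]
so the product is positive. This contradiction proves \eqref{weak}.

Let $P$ be a concentration point, and sum \eqref{Fxi} over the $k$ indices $j$ with $x_j=P$. The interactions among these peaks cancel in pairs, and those with the other peaks are $O(\e^\infty)$. By \eqref{weak}, we obtain $ka_1\e^3\nabla\Gamma(P)=o(\e^3)$. Hence $\nabla\Gamma(P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Here second derivatives of a reduced energy are needed. To obtain them for all $p>1$, we keep the peak fixed and move the coefficients of the functional.

\smallskip
\emph{Step 1. A local translation.} Let $\xi^0=P/\e$ and $q^0=(\xi^0,0)$, and write $W_0=W_{q^0}$, $H_0=H_{q^0}$. Fix a smooth function $\chi_0$, supported in a small ball around $P$ and equal to $1$ near $P$. For $h\in\R^N$ with $|h|\le h_0$, where $h_0$ is small and independent of $\e$, define $\mathcal T_h:H\to H$ by
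\[
(\mathcal T_hv)(\Phi_h(y))=\E^{\I\psi_h(y)}v(y),\qquad \Phi_h(y)=y+\e^{-1}\chi_0(\e y)h,
\]
\[
\psi_h(y)=\frac{\chi_0(\e y)}{\e}\Big(\int_{[P+h,\,\e y+h]}\bm A-\int_{[P,\,\e y]}\bm A\Big).
\]
Then $\mathcal T_hW_0=W_{(\xi^0+h/\e,\,0)}$, and
\[
(\Phi_h')^{\top}(D\mathcal T_hv)\circ\Phi_h=\E^{\I\psi_h}(D+\I\alpha_h)v,\qquad
\alpha_h=\nabla\psi_h+\bm A(\e y)-(\Phi_h')^{\top}\bm A(\e\Phi_h).
\]
Both $\Phi_h'-\mathrm{Id}$ and $\alpha_h$ are fixed smooth functions of $(\e y,h)$. They vanish for $h=0$ and for $\e y\notin\operatorname{supp}\chi_0$. Hence $\mathcal T_h$ and its inverse are uniformly bounded. Moreover, $E_h=E\circ\mathcal T_h$ is an integral functional whose coefficients are smooth in $h$. The $h$-derivatives of $E_h$, $E_h'$ and $E_h''$ are therefore uniformly bounded on bounded subsets of $H$.

The functional $E_h'(W_0)$ is represented by \eqref{S}, with phase $\varphi(\xi^0,y)$ and with $b=\e\int_0^1t\bm B(P+h+t\e z)z\,\dd t$, $z=y-\xi^0$. Consequently
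\begin{equation}\label{Eh}
\|\partial_h^iE_h'(W_0+\phi)\|\le C(\e^2+\|\phi\|),\qquad i=0,1,2,\quad\|\phi\|\le1 .
\end{equation}

\emph{Step 2. The reduced energy.} For $h_0$ small, Proposition \ref{linear} shows that $E_h''(W_0)$ is uniformly invertible on $H_0$. As in Proposition \ref{nonlinear}, a fixed small ball of $H_0$ contains exactly one $\phi_h$ such that $E_h'(W_0+\phi_h)$ vanishes on $H_0$. It is $C^1$ in $h$, and $\|\phi_h\|\le C\e^2$. Differentiating its equation and using \eqref{Eh}, we get $\|\partial_h\phi_h\|\le C\e^2$.

Put $v_h=W_0+\phi_h$ and $J(h)=E_h(v_h)$. Then $\nabla J(h)=(\partial_hE_h)(v_h)$. By \eqref{Eh} and \eqref{single},
\begin{align*}
\nabla^2J(h)&=(\partial_h^2E_h)(v_h)+(\partial_hE_h')(v_h)[\partial_h\phi_h]\\
&=(\partial_h^2E_h)(W_0)+O(\e^4)=a_1\e^2\nabla^2\Gamma(P+h)+O(\e^3).
\end{align*}
Since $P$ is nondegenerate, $\nabla J$ is injective on $|h|\le h_0$ if $h_0$ and $\e$ are small.

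\smallskip
\emph{Step 3. Identification of the solutions.} Let $u$ be a rescaled one-peak family at $P$. After multiplying by a constant phase, we have $\|u-W_{(\xi,0)}\|\to0$ with $\e\xi\to P$. For $(\eta,t)$ in a small ball of $\R^N\times\R$, set $h=\e(\xi+\eta)-P$ and $v=\E^{-\I t}\mathcal T_h^{-1}u$. By \eqref{gauge},
\[
v(y)=\E^{\I\varphi(\xi^0,y)}\E^{\I(\bm A(P)\cdot\eta-t)}w_R(y-\xi^0+\eta)+o(1)\qquad\text{in }H,
\]
uniformly in $(\eta,t)$. Thus the continuous functions $(v-W_0,Z_{1\alpha})$ of $(\eta,t)$, with $Z_{1\alpha}$ taken at $q^0$, converge uniformly to
\[
\big(\E^{\I(\bm A(P)\cdot\eta-t)}w(\cdot+\eta)-w,\ Y_\alpha\big)_{H^1},\qquad 0\le\alpha\le N .
\]
The limit map vanishes at the origin and is a local diffeomorphism there. By Brouwer degree, we can choose $(\eta,t)\to0$ so that $v-W_0\in H_0$. Then $\|v-W_0\|\to0$ and $E_h'(v)=0$, so $v=v_h$.

By elliptic regularity, $u$ is of class $H^2_{\rm loc}$ in $\e^{-1}\mathcal O$. Hence $h'\mapsto\mathcal T_{h'}v$ is differentiable in $H$, and
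\[
\nabla J(h)=E'(\mathcal T_hv)\big[\partial_{h'}\mathcal T_{h'}v|_{h'=h}\big]=0 .
\]
By Step 2 this determines $h$. Therefore $u=\E^{\I t}\mathcal T_hv_h$ is determined up to a constant phase.
\end{proof}

\end{document}
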